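\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Pb}{\mathbf P}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Ib}{\mathbf I}
\newcommand{\Jb}{\mathbf J}
\newcommand{\pb}{\mathbf p}
\newcommand{\qb}{\mathbf q}
\newcommand{\nb}{\mathbf n}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\af}{\mathfrak a}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
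\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\title[Radicals and prime decompositions of OI-ideals]{Computing radicals and prime decompositions of OI-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given finitely many polynomials in a matrix of variables with a fixed number of rows, one may impose them on every increasing choice of columns and ask for the prime components of the resulting system. Equivariant prime ideals need not be radical, so the solutions over fields do not determine the answer. We classify the prime ideals of the corresponding polynomial OI-algebra over an arbitrary field. Over an algebraically closed field we determine the containments among them and give an algorithm that computes the minimal primes of an ideal. In particular, we solve the problem of Nagpal and Snowden of computing the equivariant radical of a symmetric ideal. The solution applies to any number of rows, in any characteristic, and to ideals that are invariant only under increasing maps.
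\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Splitting a system of polynomial equations into irreducible components is one of the basic tasks of computational algebra. In a polynomial ring in finitely many variables, the radical of an ideal is a finite intersection of primes, each prime is the vanishing ideal of one point over an extension field, and these primes can be computed \cite{Se}. In this paper we prove the corresponding statements for systems in a matrix of variables with $c$ rows and any number of columns, where each equation is imposed on every increasing choice of columns.

Such systems are the ideals of a polynomial OI-algebra $\Pb$. Their limits are the ideals of $R=K[x_{i,j}: 1\le i\le c,\ j\ge1]$ that are invariant under the monoid $\Inc$ of strictly increasing maps. These include the ideals invariant under the infinite symmetric group $\Sym$. All of them are finitely generated up to symmetry \cite{C,AH,HS,NR}. Their prime components are harder to describe, because equivariant primes need not be radical. For example, $\la x_1^2,x_2^2,\ldots\ra$ is equivariantly prime.

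For one row, Nagpal and Snowden classified the radical $\Sym$-primes in \cite{NS1}. In \cite{NS2} they found all $\Sym$-primes of $\mathbb C[x_1,x_2,\ldots]$ and the containments among them. At the end of the introduction of \cite{NS2} they pose the following problem: give an algorithm that takes finitely many polynomials and writes the equivariant radical of the symmetric ideal they generate as an intersection of $\Sym$-primes, specified by their parameters. For several rows, the irreducible components of symmetric varieties were studied in \cite{DEF}. We are not aware of an earlier description of the $\Inc$-primes, even for one row.

In Section~\ref{sec:primes} we classify the prime ideals of $\Pb$ for every $c$ and every field (Theorem~\ref{thm:primes}). The role of a point is played by a \emph{pattern}, such as $Z_0^*\,p_1\,Z_1^*\,p_2\,Z_2^*$. Here each $Z_i$ is a closed subscheme of affine $c$-space in which any number of consecutive columns may lie, and each $p_i$ is a point that at most one column may occupy. This is a scheme-theoretic counterpart of Jullien's description of the directed downward closed sets of words \cite{J,KP} and of its extension to words over a Noetherian space \cite{FG}. Those results involve neither nilpotents nor algebraic relations between different letters. We handle both by means of Lemmas~\ref{lem:ratio} and~\ref{lem:cut}. The first is related to Martindale's extended centroid of a prime ring \cite{Ma}.

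In Section~\ref{sec:contain} we show that all containments between primes come from flat limits and embeddings of patterns (Theorem~\ref{thm:contain}). For symmetric ideals in one row, the corresponding description by collisions of points is due to \cite{NS2}.

In Section~\ref{sec:compute} we bound the patterns of the minimal primes of an ideal explicitly in terms of its generators (Proposition~\ref{prop:bound}). This leads to an algorithm for finding them (Algorithm~\ref{alg:main}). Finally, in Section~\ref{sec:limit} we pass to the ring $R$ and solve the problem of Nagpal and Snowden (Theorem~\ref{thm:limit} and Corollary~\ref{cor:NS}). As in that problem, primes are returned in terms of parameters rather than generators.

\section{Preliminaries}

In this section we fix notation and introduce patterns. Let $K$ be a field, let $c\ge1$, and put $A=K[x_1,\ldots,x_c]$. For a $K$-algebra $B$ we write $A_B=A\otimes_KB$. We set $[n]=\{1,\ldots,n\}$.

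\begin{defn}[\cite{NR}]
Let $\Pb_n=A^{\otimes n}=K[x_{i,j}:i\in[c],\,j\in[n]]$. The tensor factors are called \emph{columns}, and the elements of $\Pb_n$ have \emph{width} $n$. An order-preserving injection $\eps\colon[m]\to[n]$ induces $\eps_*\colon\Pb_m\to\Pb_n$ with $x_{i,j}\mapsto x_{i,\eps(j)}$. We call $\eps_*f$ a \emph{translate} of $f$. An \emph{ideal} $\Ib$ of $\Pb$ is a sequence of ideals $\Ib_n\subseteq\Pb_n$ that is closed under translation.
\end{defn}

Sums, products and intersections of ideals are formed in each width separately. We write $\la G\ra$ for the ideal generated by a set $G$. Every ideal of $\Pb$ is finitely generated \cite[Theorem 6.15]{NR}.

\begin{defn}[cf.\ \cite{NS2}]
An ideal $\pb\ne\Pb$ is \emph{prime} if $\Ib\Jb\subseteq\pb$ implies $\Ib\subseteq\pb$ or $\Jb\subseteq\pb$. The \emph{radical} $\rad\Ib$ consists of all $f$ such that $\la f\ra^d\subseteq\Ib$ for some $d$.
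\end{defn}

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}
\item A proper ideal $\pb$ is prime if and only if any finitely many elements outside $\pb$ have translates of a common width whose product is outside $\pb$.
\item The radical of $\Ib$ is the intersection of the primes containing $\Ib$, and some power of it lies in $\Ib$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\la f_1\ra\cdots\la f_d\ra$ is generated by the products of translates. For (ii), every prime containing $\Ib$ contains $\rad\Ib$. If $f\notin\rad\Ib$, choose an ideal maximal among those that contain $\Ib$ and no power of $\la f\ra$. The product of two strictly larger ideals contains such a power, so the chosen ideal is prime. Thus $\rad\Ib$ is the stated intersection. It is finitely generated, which gives the last claim.
\end{proof}

We now define the objects that take the place of points.

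\begin{defn}
Let $L$ be an extension field of $K$. An \emph{atom} over $L$ is a closed subscheme $Z\subseteq\mathbb A^c_L$ that is designated either as a \emph{block}, written $Z^*$, or as a \emph{point}. A point must be an $L$-rational point or empty. A \emph{pattern} over $L$ is a sequence $\Zc=(Z_1,\ldots,Z_r)$ of atoms, with $r\ge0$. We write $\af_i\subseteq A_L$ for the ideal of $Z_i$.

A \emph{placement} of width $n$ is a weakly increasing map $\kappa\colon[n]\to[r]$ that takes the index of each point at most once. It gives an evaluation map
\[
\ev_\kappa\colon\Pb_n\otimes_KL\longrightarrow L[\kappa]=A_L/\af_{\kappa(1)}\otimes_L\cdots\otimes_LA_L/\af_{\kappa(n)}.
\]
An element $f$ of width $n$ \emph{vanishes on} $\Zc$ if $\ev_\kappa(f)=0$ for all placements $\kappa$ of width $n$. The elements of $\Pb$ vanishing on $\Zc$ form an ideal $\pb(\Zc)$.
\end{defn}

The ideal $\pb(\Zc)$ does not change if we extend $L$ or delete empty atoms. Two elementary constructions will be used repeatedly.

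\begin{rem}\label{rem:tools}
(i) Placements $\kappa_1,\ldots,\kappa_s$ can be \emph{merged}. Let $\kappa$ use each block as often as all the $\kappa_a$ together, and use a point if some $\kappa_a$ does. There are order-preserving injections $\eps_a$ with $\kappa\circ\eps_a=\kappa_a$ such that each column placed in a block lies in exactly one of their images. Then
\[
L[\kappa]\cong L[\kappa_1]\otimes_L\cdots\otimes_LL[\kappa_s],
\]
and $\ev_\kappa((\eps_a)_*f)$ is $\ev_{\kappa_a}(f)$ in the $a$-th factor.

(ii) Let $u_1,\ldots,u_e$ be linearly independent elements of an $L$-algebra $C$, and let $u_a^{(b)}$ be the copy of $u_a$ in the $b$-th factor of $C^{\otimes e}$. Then $\Delta=\det(u_a^{(b)})$ is nonzero, since its $e!$ terms are linearly independent. If $\ell_1,\ldots,\ell_e$ lie in an $L$-algebra $B$, then by Cramer's rule $\ell_1\Delta$ lies in the ideal of $B\otimes_L C^{\otimes e}$ generated by the $e$ elements $\sum_a\ell_au_a^{(b)}$. Discriminants are used in a similar way in \cite{NS1}.
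\end{rem}

\begin{prop}\label{prop:isprime}
For every pattern $\Zc$, the ideal $\pb(\Zc)$ is prime.
\end{prop}

\begin{proof}
It is zero in width $0$, so it is proper. Suppose $\ev_{\kappa_a}(f_a)\ne0$ for $a\in[s]$. On the merged placement, $\prod_a(\eps_a)_*f_a$ evaluates to a tensor product of nonzero vectors, which is nonzero. Now apply Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{ex}
For $c=1$ one has $\pb(V(x^e)^*)=\la x_1^e\ra$. Thus $\la x_1^e\ra$ is prime for every $e\ge1$.
\end{ex}

\begin{defn}
Let $\Zc'$ and $\Zc$ be patterns over the same field. We write $\Zc'\le\Zc$ if there is a weakly increasing map $\varphi$ from the indices of the nonempty atoms of $\Zc'$ to the indices of $\Zc$ such that $Z'_j\subseteq Z_{\varphi(j)}$ as schemes, blocks go to blocks, and each point of $\Zc$ is hit at most once.
\end{defn}

In this case each nonzero evaluation map $\ev_\kappa$ of $\Zc'$ factors through $\ev_{\varphi\circ\kappa}$. Hence $\Zc'\le\Zc$ implies $\pb(\Zc)\subseteq\pb(\Zc')$.

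\section{Prime Ideals and the OI-Nullstellensatz}\label{sec:primes}

The goal of this section is to prove the converse of Proposition~\ref{prop:isprime}. We start with the pattern $(\mathbb A^c)^*$ and refine it until it accounts for all equations of a given prime. The equations not yet accounted for are recorded in an auxiliary algebra.

Let $\Zc$ be a pattern over $L$. In this section we number only its blocks, and denote their coordinate rings by $C_1,\ldots,C_m$. For $\nb\in\mathbb Z_{\ge0}^m$ put
\[
\Rb_\nb=C_1^{\otimes n_1}\otimes_L\cdots\otimes_LC_m^{\otimes n_m}.
\]
We again call $\nb$ a width. Translates are formed with one order-preserving injection for each block. Ideals and primes of $\Rb=\Rb(\Zc)$ are defined as for $\Pb$, and Lemma~\ref{lem:basic}(i) remains valid. No point will be empty in this section, so each $\ev_\kappa$ takes values in some $\Rb_\nb$.

An element $h\in\Rb_\nb$ is \emph{confined to the blocks $\le i$} if $n_j=0$ for all $j>i$. For such $h$ and $u\in C_i$, the element $h\otimes u$ is obtained by adding a last column to block $i$.

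\begin{defn}
A \emph{model} of a prime $\pb$ of $\Pb$ is a pattern $\Zc$ together with a prime $\qb$ of $\Rb(\Zc)$ such that
\[
\pb=\{f\in\Pb:\ev_\kappa(f)\in\qb\text{ for all placements }\kappa\}.
\]
\end{defn}

Every prime $\pb$ has the model $((\mathbb A^c_K)^*,\pb)$. If it has a model with $\qb=0$, then $\pb=\pb(\Zc)$. We change patterns by three operations:
\begin{itemize}
\item[(E)] extend scalars from $L$ to a finitely generated extension field $L'$;
\item[(R)] replace a block by a closed subscheme;
\item[(S)] extend scalars to $L'$ and split a block $Z^*$ into $Z^*\,p\,(Z')^*$, where $p\in Z(L')$ and $Z'$ is a closed subscheme of $Z$.
\end{itemize}
Let $\Rb'$ be the algebra of the new pattern. Each operation comes with finitely many ring homomorphisms from $\Rb_\nb$ to components of $\Rb'$, which we call \emph{comparison maps}. For (E) and (R) there is just the natural one. For (S) there is one for each way of distributing the columns of the split block, in order, over the three new atoms, with at most one column going to $p$.

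The \emph{contraction} $\Jb^{\mathrm c}$ of an ideal $\Jb$ of $\Rb'$ consists of the elements of $\Rb$ that all comparison maps send into $\Jb$. It is an ideal, because the image of a translate is a translate of an image. We say that $\Jb$ \emph{lies over} $\Jb^{\mathrm c}$. The evaluation maps of the new pattern are exactly the composites of the old ones with comparison maps. Thus a prime lying over the prime of a model gives another model.

The algebra $\Rb'$ and the comparison maps of (E) and (S) also make sense when $L'$ is replaced by a finitely generated $L$-algebra $B$. The next lemma takes us back to a field.

\begin{lem}\label{lem:lift}
Let $\Rb'$ be obtained by \textup{(E)} or \textup{(S)} over $B$, and let $\Jb$ be an ideal of $\Rb'$ lying over a prime $\qb$. Then there are a residue field $L'$ of $B$ and a prime of $\Rb'\otimes_BL'$ that contains the image of $\Jb$ and lies over $\qb$.
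\end{lem}

\begin{proof}
There are finitely many comparison maps in each width, so contraction commutes with unions of chains. By Zorn's lemma there is an ideal $\mathbf r\supseteq\Jb$ maximal among those lying over $\qb$. It is prime, since $\Jb_1^{\mathrm c}\Jb_2^{\mathrm c}\subseteq(\Jb_1\Jb_2)^{\mathrm c}$ for any ideals $\Jb_1,\Jb_2$.

Let $\mathfrak b\subseteq B$ be the component of $\mathbf r$ of width zero. If $b\in B\setminus\mathfrak b$ and $bf\in\mathbf r$, then $\la b\ra\la f\ra\subseteq\mathbf r$, and so $f\in\mathbf r$. In particular $\mathfrak b$ is prime. Let $L'$ be the fraction field of $B/\mathfrak b$. The extension of $\mathbf r$ to $\Rb'\otimes_BL'$ has preimage $\mathbf r$ in $\Rb'$. Hence it is prime and lies over $\qb$.
\end{proof}

Our first main tool shows that a ratio which does not depend on the choice of columns can be adjoined to the field. Its denominator may be nilpotent, so this cannot be done by localization.

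\begin{lem}[Ratio Lemma]\label{lem:ratio}
Let $\qb$ be a prime of $\Rb$. Let $\mathcal V$ be a set of vectors $v\in(\Rb_\nb)^e$, of various widths, that is closed under translation. Assume that $v_1\notin\qb$ for some $v\in\mathcal V$, and that
\begin{equation}\label{eq:prop}
v_\alpha v'_\beta-v_\beta v'_\alpha\in\qb
\end{equation}
for all $\alpha,\beta\in[e]$ and all $v,v'\in\mathcal V$ of the same width. Then there are an extension \textup{(E)}, a prime $\qb'$ lying over $\qb$, and $t_1=1,t_2,\ldots,t_e\in L'$ such that $v_\beta-t_\beta v_1\in\qb'$ for all $v\in\mathcal V$ and all $\beta$.
\end{lem}

\begin{proof}
Let $B=L[t_2,\ldots,t_e]$ be a polynomial ring and put $t_1=1$. Let $\Jb\subseteq\Rb\otimes_LB$ be generated by $\qb$ and all $v_\beta-t_\beta v_1$. By Lemma~\ref{lem:lift} it suffices to show that every $F\in\Jb\cap\Rb$ lies in $\qb$.

Choose $d\ge1$ such that $F$ is a combination of these generators in which every summand has degree at most $d$ in the $t_\beta$. The same $d$ works for all translates of $F$. If $F\notin\qb$, there are a translate $F'$ and vectors $v^{(1)},\ldots,v^{(d)}\in\mathcal V$, all of one width $\nb$, such that $F'v^{(1)}_1\cdots v^{(d)}_1\notin\qb$.

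Define an $\Rb_\nb$-linear map $\theta$ from the polynomials of degree at most $d$ to $\Rb_\nb/\qb_\nb$ by
\[
\theta(t_{\beta_1}\cdots t_{\beta_d})=v^{(1)}_{\beta_1}\cdots v^{(d)}_{\beta_d}\qquad(\beta_1,\ldots,\beta_d\in[e]).
\]
By \eqref{eq:prop}, the right-hand side does not depend on the order of the indices, so $\theta$ is well defined. If $\mu$ is a monomial of degree less than $d$, then $\theta(\mu(v_\beta-t_\beta v_1))$ is a multiple of $v_\beta v_1^{(d)}-v_1v_\beta^{(d)}$, which is zero. Therefore $0=\theta(F')=F'v_1^{(1)}\cdots v_1^{(d)}$ in $\Rb_\nb/\qb_\nb$, a contradiction.
\end{proof}

The second tool treats an equation of the form $h\otimes g=0$. For a sequence of points over a field, one would cut at the first place where $h$ is nonzero. The following argument replaces this when $h$ may be nilpotent.

\begin{lem}[Cut Lemma]\label{lem:cut}
Let $\qb$ be a prime of $\Rb$, let $Z$ be the $i$-th block, and let $g\in C_i$. Let $H$ be a set of elements confined to the blocks $\le i$, each having at least one column in block $i$. Assume that $H\not\subseteq\qb$ and that $h\otimes g\in\qb$ for all $h\in H$.

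Then there are a splitting \textup{(S)} of $Z^*$ into $Z^*\,p\,(Z\cap V(g))^*$ and a prime lying over $\qb$ that contains every $h\in H$, where all columns of $h$ in block $i$ are put in the first new block.
\end{lem}

\begin{proof}
Perform the splitting over $B=C_i$, with $p\in Z(B)$ the tautological point. Let $\Jb$ be generated by the indicated copies of the $h\in H$ and by the images of $\qb$ under all comparison maps. By Lemma~\ref{lem:lift} it suffices to show $\Jb^{\mathrm c}\subseteq\qb$.

For a width $\nb$, number the columns of block $i$ by $1,\ldots,n_i$. For $0\le s\le n_i$ define two ideals of $\Rb_\nb$. The ideal $\hf_s$ is generated by the translates of elements of $H$ along injections that send the columns of block $i$ into $[s]$. The ideal $\gf_s$ is generated by the copies of $g$ in the columns $s+1,\ldots,n_i$. Our assumptions give
\[
\hf_0=0\qquad\text{and}\qquad\hf_s\gf_s\subseteq\qb_\nb.
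\]
For $s\ge1$, the comparison map that sends column $s$ to $p$ is surjective with kernel $\gf_s$. In its target, every translate of a generator of $\Jb$ is the image of an element of $\qb_\nb$ or of $\hf_{s-1}$. Hence
\begin{equation}\label{eq:cut}
(\Jb^{\mathrm c})_\nb\subseteq\qb_\nb+\hf_{s-1}+\gf_s .
\end{equation}

Let $F\in\Jb^{\mathrm c}$ have $k$ columns in block $i$, and let $F'=\eps_*F$ have width $\nb$. We say that $F'$ \emph{uses} the $k$ columns of block $i$ in the image of $\eps$. Given $s\ge1$, let $s'$ be the largest column less than $s$ that $F'$ uses, or $0$ if there is none. Apply \eqref{eq:cut} in the width formed by the image of $\eps$ together with column $s$, and translate the result to $\nb$. This gives $F'\in\qb_\nb+\hf_{s'}+\gf_s$, and so
\begin{equation}\label{eq:step}
F'\hf_s\subseteq\qb_\nb+\hf_{s'}.
\end{equation}

Now take any $k+1$ translates $F_0,\ldots,F_k$ of $F$ of width $\nb$. Starting from $s=n_i$, multiply $\hf_s$ by them one at a time. At each step choose a remaining translate whose $s'$ is smallest, apply \eqref{eq:step}, and replace $s$ by this $s'$. If $s'>0$, then every other remaining translate uses a column in $\{s',\ldots,s-1\}$. So the number of its columns below the current value of $s$ drops by at least one. Thus $s$ reaches $0$ after at most $k+1$ steps, and $F_0\cdots F_k\,\hf_{n_i}\subseteq\qb_\nb$.

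We have shown that $\la F\ra^{k+1}\la H\ra\subseteq\qb$. Since $H\not\subseteq\qb$, it follows that $F\in\qb$.
\end{proof}

\begin{prop}\label{prop:shrink}
Let $(\Zc,\qb)$ be a model of $\pb$ with $\qb\ne0$. Then $\pb$ has a model whose pattern is obtained from $\Zc$ by a finitely generated field extension and by replacing one block $Z^*$ with finitely many points and blocks, each new block being a proper closed subscheme of $Z$.
\end{prop}

\begin{proof}
Since $\qb$ is zero in width zero, there is an index $i$ with the following two properties.
\begin{itemize}
\item[(a)] No nonzero element of $\qb$ is confined to the blocks $\le i-1$.
\item[(b)] Some nonzero $f\in\qb$ is confined to the blocks $\le i$.
\end{itemize}
We will replace the $i$-th block $Z$.

First note that (a) is inherited by a prime $\qb'$ lying over $\qb$ after an operation (E), or after an operation (S) on block $i$. Indeed, suppose that $\qb'$ contains $\sum_a\ell_au_a$, where $\ell_a\in L'$, $\ell_1\ne0$, and $u_1,\ldots,u_e\in\Rb_\nb$ are linearly independent and confined to the blocks $\le i-1$. The inclusions of the factors into $\Rb_\nb^{\otimes e}\cong\Rb_{e\nb}$ are translations. So the nonzero determinant $\Delta\in\Rb_{e\nb}$ of Remark~\ref{rem:tools}(ii) lies in $\qb'$. It is its own only image under a comparison map, so $\Delta\in\qb$. This contradicts (a).

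Let $k\ge1$ be the number of columns of $f$ in block $i$. Separate the last of them and write
\[
f=\sum_{\beta=1}^eh_\beta\otimes u_\beta,
\]
with $h_\beta\ne0$ and with $u_1,\ldots,u_e\in C_i$ linearly independent. For a nonempty set $I\subseteq[e]$, an \emph{$I$-minor} is the determinant of a square matrix whose rows are translates of $(h_\beta)_{\beta\in I}$ of a common width. Let $\Sigma$ be the set of those $I$ for which some $I$-minor is not in $\qb$. We use induction on $k$, and for fixed $k$ on $|\Sigma|$.

If $\Sigma$ is empty, then $h_1\in\qb$. By (a) we have $k\ge2$, and we replace $f$ by $h_1$.

Otherwise choose $I\in\Sigma$ of maximal size $s$, say $I=[s]$. Given $s$ translates of $(h_1,\ldots,h_e)$ of a common width, form the $s\times e$ matrix with these rows. Let $v_\beta$ be its minor with column indices $(\beta,2,\ldots,s)$. Let $\mathcal V$ be the set of all vectors $v$ obtained in this way. Their first entries are the $I$-minors.

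The expression $v_\alpha v'_\beta-v_\beta v'_\alpha$ is a polynomial in the entries of a $2s\times e$ matrix, and it vanishes on all matrices of rank at most $s$. The ideal of $(s+1)$-minors of a generic matrix is prime \cite{BV}, so it contains this polynomial. By the maximality of $s$, condition \eqref{eq:prop} holds. Let $\qb'$ and $t_\beta$ be given by the Ratio Lemma, and put $g=\sum_\beta t_\beta u_\beta$. Then $g\ne0$ because $t_1=1$.

Suppose that $v\in\mathcal V$ is confined to the blocks $\le i$. Expanding the minors along their first column shows that $\sum_\beta v_\beta\otimes u_\beta$ is a combination of translates of $f$. Therefore
\begin{equation}\label{eq:product}
v_1\otimes g\in\qb'.
\end{equation}

Assume $k=1$. Then every $I$-minor is a translate of one confined to the blocks $\le i-1$, so we may choose such a minor $v_1\notin\qb'$. Every product of a translate of $v_1$ and a translate of $g$ is a translate of $v_1\otimes g$. Hence $g\in\qb'$. We finish by using (R) to replace $Z$ by $Z\cap V(g)$ and taking the image of $\qb'$.

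Assume $k\ge2$. By \eqref{eq:product}, the Cut Lemma applies to $\qb'$ and the set $H$ of all $I$-minors confined to the blocks $\le i$. It splits $Z^*$ into $Z^*\,p\,(Z\cap V(g))^*$, where the last block is a proper subscheme of $Z$. The first new block is again block $i$, and (a) and (b) hold for it with the same $f$. Every minor is a translate of one confined to the blocks $\le i$. So the sets outside $\Sigma$ remain outside $\Sigma$, and now $I$ is outside as well. Thus $|\Sigma|$ has decreased, and the induction hypothesis applies to this block.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:primes}
The prime ideals of $\Pb$ are exactly the ideals $\pb(\Zc)$, where $\Zc$ is a pattern over a finitely generated extension field of $K$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:isprime}. Given a prime $\pb$, start with the model $((\mathbb A_K^c)^*,\pb)$ and apply Proposition~\ref{prop:shrink} as long as $\qb\ne0$. The blocks that occur form a finitely branching tree, in which the children of a block are the blocks that replace it.

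Fix a monomial order on $A$. The initial ideal of a block does not change under field extension, and it increases strictly from a block to each child. By Dickson's lemma the tree has no infinite branch, so by K\"onig's lemma it is finite. Each step uses a new vertex of the tree. Hence we reach a model with $\qb=0$.
\end{proof}

Together with Lemma~\ref{lem:basic}(ii), this gives a test for lying in the radical.

\begin{cor}[OI-Nullstellensatz]
An element of $\Pb$ lies in $\rad\la G\ra$ if and only if it vanishes on every pattern on which all elements of $G$ vanish.
\end{cor}

\section{Flat Limits and the Containment Criterion}\label{sec:contain}

In this section $K$ is algebraically closed. We determine when $\pb(\Zc)\subseteq\pb(\Zc')$.

Let $\Zc$ be a pattern over a finitely generated extension $L$ of $K$. The closures of its atoms in $\mathbb P^c_L$ define an $L$-point of a product of Hilbert schemes of $\mathbb P^c_K$. Let $Y$ be the closure of the image of this point, with its reduced structure. It is an integral projective variety over $K$. Restricting the universal families to $\mathbb A^c$ gives one flat family over $Y$ for each atom.

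For a point $y$ of $Y$ with values in a field, the fibers of these families form a pattern $\Zc_y$. We call it a \emph{flat limit} of $\Zc$. A point of $\Zc$ becomes empty if it moves to infinity. The pattern $\Zc$ is a scalar extension of the generic fiber, so we may assume $L=K(Y)$.

We first show that a failure of the relation $\le$ is witnessed by an equation that extends to nearby fibers.

\begin{lem}\label{lem:greedy}
Let $\Zc=(Z_1,\ldots,Z_r)$ and $\Zc'$ be patterns over $K$ with $\Zc'\not\le\Zc$. Then there are a placement $\kappa$ of $\Zc'$ of some width $n$, sets $T_1,\ldots,T_n\subseteq[r]$, and elements $g_{j,i}\in\af_i$ for $i\in T_j$, such that
\begin{enumerate}
\item every placement $\lambda$ of $\Zc$ of width $n$ has $\lambda(j)\in T_j$ for some $j$, and
\item for every $j$, the product $\prod_{i\in T_j}g_{j,i}$ is nonzero on $Z'_{\kappa(j)}$.
\end{enumerate}
\end{lem}

\begin{proof}
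We go through the nonempty atoms $Z'$ of $\Zc'$ in order, creating columns placed in $Z'$ together with their sets $T$. We keep an index $i$, initially $1$, with the following property: a placement of $\Zc$ that avoids the sets $T$ on the columns created so far must send any further column to an index at least $i$.

Suppose $Z'$ is a block. As long as $i\le r$ and $Z_i$ is not a block containing $Z'$, create a column and then increase $i$ by one. If $Z_i$ is a point, give the column the set $T=\emptyset$. If $Z_i$ is a block, give it $T=\{i\}$ and an element of $\af_i$ that is nonzero on $Z'$. If this loop ends with $i\le r$, assign $Z'$ to $Z_i$. Otherwise create one more column with $T=\emptyset$ and stop.

Suppose $Z'$ is a point. Let $i'\ge i$ be the first index with $Z'\subseteq Z_{i'}$, or let $i'=r+1$ if there is none. Create one column with $T=\{i,\ldots,i'-1\}$, and for each index in $T$ choose an element of the corresponding ideal that is nonzero at $Z'$. If $i'=r+1$, stop. Otherwise assign $Z'$ to $Z_{i'}$. Then set $i=i'$ if $Z_{i'}$ is a block, and $i=i'+1$ if it is a point.

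The property of $i$ is preserved throughout, and (ii) holds by construction. If we never stop, the assignments show that $\Zc'\le\Zc$. So we do stop, and then (i) holds.
\end{proof}

\begin{thm}[Containment Criterion]\label{thm:contain}
Let $\Zc$ and $Y$ be as above. Let $\Zc'$ be a pattern over a field $L'$, and let $\Omega$ be an algebraic closure of $L'$. Then $\pb(\Zc)\subseteq\pb(\Zc')$ if and only if $\Zc'_\Omega\le\Zc_y$ for some $y\in Y(\Omega)$.
\end{thm}

\begin{proof}
Let $B$ be the coordinate ring of a nonempty affine open subset of $Y$. For each placement, the tensor product over $B$ of the coordinate rings of the families is flat. It is therefore torsion-free and embeds in its generic fiber. So $\pb(\Zc)$ is the intersection of the kernels of the evaluation maps over $B$. It follows that $\pb(\Zc)\subseteq\pb(\Zc_y)$ for every $y$, which proves one implication.

This description also shows that $\pb(\Zc)\otimes_K\Omega$ is the ideal, over the ground field $\Omega$, of the generic pattern of the integral variety $Y_\Omega$. For the converse we may therefore assume $K=L'=\Omega$. Suppose that $\Zc'\not\le\Zc_y$ for all $y\in Y(K)$. We construct an element of $\pb(\Zc)$ that does not vanish on $\Zc'$. Let $S$ be the homogeneous coordinate ring of $Y$ in some projective embedding.

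Fix $y\in Y(K)$ and apply Lemma~\ref{lem:greedy} to $\Zc_y$ and $\Zc'$, obtaining a placement $\kappa_y$ of $\Zc'$. Choose an affine neighborhood $\{s\ne0\}$ of $y$, with $s\in S$ homogeneous, and let $B$ be its coordinate ring. Lift each $g_{j,i}$ to an element $\tilde g_{j,i}\in A_B$ of the ideal of the $i$-th family. Put
\[
f_y=\bigotimes_{j}\ \prod_{i\in T_j}\tilde g_{j,i}\in B\otimes_K\Pb .
\]
By (i), $f_y$ vanishes on $\Zc$. By (ii), we can write $\ev_{\kappa_y}(f_y)=\sum_{a=1}^e\ell_a\otimes u_a$ with $u_a\in K[\kappa_y]$ linearly independent and $\ell_1(y)\ne0$. After shrinking the neighborhood, $\ell_1$ is a unit of $B$. Merge $e$ copies of $\kappa_y$ and apply Remark~\ref{rem:tools}(ii). Since evaluation maps are surjective, we obtain an element of $B\otimes\Pb$ that vanishes on $\Zc$ and evaluates on the merged placement to $1\otimes\Delta_y$, where $\Delta_y\ne0$.

Finitely many of these neighborhoods cover $Y$. Merge the corresponding placements into one placement $\kappa$, and let $\Delta\in K[\kappa]$ be the tensor product of the corresponding $\Delta_y$. Then $\Delta\ne0$. Let $\Jb\subseteq S\otimes\Pb$ be the ideal spanned by the $S$-homogeneous elements that vanish on $\Zc$ after division by a nonzero form of the same degree. Clearing denominators shows that the graded ideal
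\[
\{s\in S:s\otimes\Delta\in\ev_\kappa(\Jb)\}
\]
has no zeros on $Y$. Thus it contains $S_d$ for some $d$.

Let $s_1,\ldots,s_m$ be a basis of $S_d$. For each $a\in[m]$ there is then an element $\sum_bs_b\otimes F_{a,b}$ of $\Jb$ with $\ev_\kappa(F_{a,a})=\Delta$ and $\ev_\kappa(F_{a,b})=0$ for $b\ne a$. Merge $m$ copies of $\kappa$, with injections $\eps_a$, and set
\[
F=\det\big((\eps_a)_*F_{a,b}\big)_{a,b\in[m]}\in\Pb .
\]
By Cramer's rule $s_1\otimes F\in\Jb$, so $F\in\pb(\Zc)$. On the merged placement of $\Zc'$, the element $F$ evaluates to $\Delta^{\otimes m}\ne0$.
\end{proof}

\begin{ex}
Let $c=1$ and $L=K(t)$. The pattern $\{0,t\}^*$ has the flat limit $V(x^2)^*$, so its prime is contained in $\la x_1^2\ra$. The flat limits of $\{0\}^*\{t\}^*$ have only reduced atoms, so its prime is not contained in $\la x_1^2\ra$. Indeed, it contains $x_1(x_1-x_2)$. Thus a collision of points in one block produces a thicker prime, while a collision of consecutive blocks does not.
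\end{ex}

In algorithmic statements we assume that $K$ is \emph{computable}, meaning that its field operations and equality can be carried out by algorithms. The algebraic closure of any finitely generated field has such a presentation. Finitely generated extensions of $K$ are given as fraction fields of affine domains. Gr\"obner bases, elimination ideals and minimal primes in finitely many variables can then be computed (see \cite{Se}).

\begin{cor}\label{cor:decide}
If $K$ is computable, then it is decidable whether $\pb(\Zc)\subseteq\pb(\Zc')$ for given patterns over finitely generated extensions of $K$.
\end{cor}

\begin{proof}
By Gotzmann's theorem \cite{Go}, one can compute from the Hilbert polynomials a degree $D$ with two properties. Taking the degree $D$ part of the ideal embeds each of the relevant Hilbert schemes as a closed subscheme of a Grassmannian, and each subscheme is cut out by that subspace. After dehomogenizing, a point $y\in Y$ is thus a tuple of spaces $E_i(y)$ of polynomials of degree at most $D$ that generate the ideals of the atoms of $\Zc_y$.

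Equations for $Y$ are obtained by elimination. There are finitely many candidates for the map $\varphi$ in the definition of $\le$. For each of them, the conditions $E_{\varphi(j)}(y)\subseteq\af'_jA_\Omega$ are polynomial equations on $y$ with coefficients in $L'$. Their solvability over $\Omega$ is decidable.
\end{proof}

\section{Computing Radicals}\label{sec:compute}

We now turn to the computation of minimal primes. Let $U\subseteq A$ be the space of polynomials of degree at most $D$, and let $G$ be a finite subset of $\bigcup_{n\le w}U^{\otimes n}$. Every finite subset of $\Pb$ has this form for suitable $D$ and $w$. Put
\[
M=\sum_{n=0}^w\binom{c+D}{c}^n .
\]
For an atom $Z_i$ over $L$, write $U_L=U\otimes_KL$ and let $W_i\subseteq U_L^*$ be the annihilator of $\af_i\cap U_L$. Regard $f\in U^{\otimes n}$ as a multilinear form on $U_L^*$. Since $U_L/(\af_i\cap U_L)$ embeds in $A_L/\af_i$, we have
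\begin{equation}\label{eq:linear}
\ev_\kappa(f)=0\quad\Longleftrightarrow\quad f(W_{\kappa(1)},\ldots,W_{\kappa(n)})=0 .
\end{equation}

\begin{prop}\label{prop:bound}
Suppose that $G$ vanishes on a pattern $\Zc$. Then $G$ vanishes on a pattern $\Zc^+\ge\Zc$ that has at most $2M$ atoms and whose blocks are defined by equations of degree at most $D$.
\end{prop}

\begin{proof}
Let $T=\bigoplus_{n\le w}U_L^{\otimes n}$, a graded vector space of dimension $M$. For $\lambda\in U_L^*$, let $\iota_\lambda\colon T\to T$ apply $\lambda$ to the first tensor factor and be zero in degree $0$. For $0\le i\le r$, let $S_i$ be the span of all
\[
\iota_{\lambda_k}\cdots\iota_{\lambda_1}f,
\]
where $f\in G$, $k\ge0$, and $\lambda_j\in W_{\kappa(j)}$ for some placement $\kappa$ of width $k$ in the first $i$ atoms. These graded subspaces form an increasing chain. By \eqref{eq:linear}, $G$ vanishes on $\Zc$ exactly when $S_r$ is zero in degree $0$. In particular, the chain has at most $M$ distinct members.

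For a subspace $S\subseteq T$, put $W(S)=\{\lambda:\iota_\lambda S\subseteq S\}$. Let $Z(S)$ be the subscheme defined by the annihilator of $W(S)$ in $U_L$. If $Z_i$ is a block, or if $S_i=S_{i-1}$, then $W_i\subseteq W(S_i)$, and so $Z_i\subseteq Z(S_i)$.

Form $\Zc^+$ by listing the blocks $Z(S)^*$ for the distinct members $S$ of the chain, in order. Whenever $Z_i$ is a point with $S_i\ne S_{i-1}$, insert it just before $Z(S_i)^*$. Then $\Zc\le\Zc^+$, and $\Zc^+$ has at most $2M$ atoms.

The space of functionals attached to the atom $Z(S)$ lies in $W(S)$. By induction, the member of the chain of $\Zc^+$ reached after the block $Z(S)^*$ is therefore contained in $S$. So the last member is contained in $S_r$, and $G$ vanishes on $\Zc^+$.
\end{proof}

The patterns in Proposition~\ref{prop:bound} come in finitely many algebraic families. Choose a word of length at most $2M$ in the letters ``block'' and ``point''. For each block choose a standard affine chart of a Grassmannian of subspaces $E\subseteq U$, and for each point take a copy of $\mathbb A^c$. On the product of these affine spaces impose the right-hand side of \eqref{eq:linear} for all $f\in G$ and all placements. Here $W_i$ is replaced by the annihilator of $E$ for a block, and by the line spanned by evaluation for a point. These are polynomial equations. We call the resulting $K$-algebra $B$ a \emph{parameter ring} of $G$.

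A parameter ring comes with ideals $\af_i\subseteq A_B$, generated by the universal subspaces or defining the universal points. Each homomorphism $\psi$ from $B$ to a field gives a pattern $\Zc_\psi$ on which $G$ vanishes. Every pattern $\Zc^+$ as in Proposition~\ref{prop:bound} arises in this way, with $E=\af_i\cap U_L$ for its blocks. The families need not be flat, so special parameters may contribute minimal primes. The algorithm therefore stratifies the parameter spaces.

\begin{algo}[OI-Prime Decomposition]\label{alg:main}
Let $K$ be computable and algebraically closed.

\smallskip\noindent
\textbf{Input:} a finite set $G\subseteq\Pb$.

\noindent
\textbf{Output:} a finite list $\mathcal L$ of patterns whose ideals are the minimal primes of $\la G\ra$.
\begin{itemize}
\item[1.] Let $\mathcal L$ be empty. Let $\mathcal B$ be the list of the quotients of the parameter rings of $G$ by their minimal primes.
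\item[2.] While $\mathcal B$ is nonempty, remove a domain $B$ from it and do the following.
\begin{itemize}
\item[(a)] Add the pattern over the fraction field of $B$ to $\mathcal L$.
\item[(b)] Find $0\ne b\in B$ such that all $(A_B/\af_i)[b^{-1}]$ are free over $B[b^{-1}]$.
\item[(c)] Add to $\mathcal B$ the quotients of $B$ by the minimal primes over $b$.
\end{itemize}
\item[3.] While the ideal of one entry of $\mathcal L$ contains the ideal of another entry, delete the former.
\end{itemize}
\end{algo}

\begin{proof}[Correctness and termination of Algorithm~\ref{alg:main}]
For step 2(b), compute monic Gr\"obner bases of the $\af_i$ over the fraction field of $B$, and let $b$ be the product of the elements that were inverted. Over $B[b^{-1}]$ the standard monomials then form bases of the quotients. Step 2(c) lowers the dimension, so the loop terminates. Step 3 is effective by Corollary~\ref{cor:decide}.

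The ideal of each entry of $\mathcal L$ is a prime containing $G$. Conversely, let $\pb$ be any prime containing $G$. By Theorem~\ref{thm:primes} and Proposition~\ref{prop:bound}, we have $\pb\supseteq\pb(\Zc_\psi)$ for a homomorphism $\psi$ from a parameter ring to a field. Following step 2(c) as long as $\psi(b)=0$, we find a domain $B$ treated in step 2 through which $\psi$ factors and for which $\psi(b)\ne0$.

The evaluation maps over $B[b^{-1}]$ take values in free modules. So an element of $\Pb$ that vanishes on the generic pattern of $B$ also vanishes on $\Zc_\psi$. Hence $\pb$ contains the ideal of an entry of $\mathcal L$. After step 3, exactly the minimal primes remain.
\end{proof}

Combining this with Lemma~\ref{lem:basic}(ii) gives the main result of the section.

\begin{thm}\label{thm:compute}
Let $K$ be computable and algebraically closed. From finitely many generators of an ideal $\Ib$ of $\Pb$, one can compute patterns $\Zc_1,\ldots,\Zc_s$ such that
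\[
\rad\Ib=\pb(\Zc_1)\cap\cdots\cap\pb(\Zc_s)
\]
is the irredundant prime decomposition. If the generators have width at most $w$ and degree at most $D$ in each column, then each $\Zc_j$ has at most $2M$ atoms and its blocks are defined in degree at most $D$.
\end{thm}

\begin{ex}
Let $c=2$, with coordinates $x,y$, and let $f=x_1y_2-q\,y_1x_2$ with $q\in K\setminus\{0,1\}$. For an atom, let $W\subseteq L^2$ be the common kernel of the linear forms in its ideal. Then $f$ vanishes on a pattern exactly when $f(W_i,W_j)=0$ for all $i<j$, and also for $i=j$ if the atom is a block.

If some $W_i$ contains a nonzero vector on a coordinate axis, these conditions force all atoms to lie in that axis. Suppose not. Since $f(v,v)=(1-q)ab$ for $v=(a,b)$, all blocks then lie in the reduced origin $O$. Of any two points different from the origin, the later has $q$ times the slope of the earlier. So there are at most two such points. Hence $\la f\ra$ has three minimal primes, given by
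\[
V(x)^*,\qquad V(y)^*,\qquad O^*\,(a,b)\,O^*\,(ta,qtb)\,O^*\quad\text{over }K(a,b,t).
\]
\end{ex}

Theorem~\ref{thm:compute} also controls the exponents in the classical Nullstellensatz for the ideals $\Ib_n$.

\begin{cor}
Let $K$ and $\Ib$ be as in Theorem~\ref{thm:compute}.
\begin{enumerate}
\item Given $g\in\Pb$, one can decide whether $\la g\ra^d\subseteq\Ib$ for some $d$, and if so compute the least such $d$.
\item Let $e_n$ be the least exponent with $(\sqrt{\Ib_n})^{e_n}\subseteq\Ib_n$. Either $e_n$ is bounded, or $e_n\ge\gamma n$ for some $\gamma>0$ and all large $n$. It is decidable which case occurs.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Test whether $g$ vanishes on each $\Zc_j$. If it does, try $d=1,2,\ldots$ in turn. By repeated use of the OI-Factorization Lemma of \cite[Section 3]{MN}, the ideal $\la g\ra^d$ is generated by the products of translates whose width is at most $d$ times that of $g$. Their membership in $\Ib$ can be tested.

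(ii) The ideals $\sqrt{\Ib_n}$ form an ideal $\mathbf N\supseteq\rad\Ib$. Let $\Zc_j^{\mathrm{red}}$ be obtained by extending scalars to an algebraic closure and reducing all atoms. It is defined over a finite extension. Tensor products of reduced algebras over an algebraically closed field are reduced, so $\mathbf N=\bigcap_j\pb(\Zc_j^{\mathrm{red}})$. A prime contains this intersection exactly when it contains one of its terms. Thus Corollary~\ref{cor:decide} decides whether $\mathbf N=\rad\Ib$. If equality holds, then $e_n$ is bounded by Lemma~\ref{lem:basic}(ii).

Otherwise some $g\in\mathbf N$, say of width $m$, has $\ev_\kappa(g)\ne0$ for a placement $\kappa$ of some $\Zc_j$. This value is nilpotent, so $\kappa$ uses a nonempty block. Merge $\lfloor n/m\rfloor$ copies of $\kappa$ and add columns in that block to reach width $n$. This gives a product of $\lfloor n/m\rfloor$ elements of $\mathbf N_n$ outside $\Ib_n$.
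\end{proof}

\section{Invariant Ideals in Infinitely Many Variables}\label{sec:limit}

We finally apply our results to $R=\bigcup_n\Pb_n$. Let $\Pi$ be the monoid $\Inc$ or the group $\Sym$ of finitary permutations, acting on the column indices. A proper $\Pi$-invariant ideal $P$ is \emph{$\Pi$-prime} if it contains a product of two $\Pi$-invariant ideals only when it contains one of them. The \emph{$\Pi$-radical} $\rad_\Pi I$ is the sum of the $\Pi$-invariant ideals that have a power inside $I$. Every $\Pi$-prime containing $I$ contains $\rad_\Pi I$.

For a pattern $\Zc$, put $P(\Zc)=\bigcup_n\pb(\Zc)_n$. A polynomial lies outside $P(\Zc)$ exactly when it is nonzero on a placement that can be continued by arbitrarily many columns in nonempty atoms. So $P(\Zc)=R$ if $\Zc$ has no nonempty block. Otherwise we may delete all empty atoms and all atoms after the last nonempty block without changing $P(\Zc)$. We call the resulting pattern \emph{trimmed}.

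For a trimmed pattern one has $P(\Zc)\cap\Pb_n=\pb(\Zc)_n$. Every order-preserving injection $[m]\to[n]$ extends to an element of $\Inc$. Hence an $\Inc$-invariant ideal $P$ is $\Inc$-prime if and only if $(P\cap\Pb_n)_n$ is prime. Theorem~\ref{thm:primes} now gives the following.

\begin{cor}
Over any field, the $\Inc$-primes of $R$ are exactly the ideals $P(\Zc)$ of trimmed patterns.
\end{cor}

For a trimmed pattern, put also $Q(\Zc)=\bigcap_{\sigma\in\Sym}\sigma P(\Zc)$. This ideal consists of the polynomials that vanish under all assignments of columns to atoms, in any order, that use each point at most once. Let $Z$ be the scheme-theoretic union of the blocks. Its coordinate ring embeds in the product of their coordinate rings, so we may replace the blocks by the single block $Z$ in this description. The merging argument of Proposition~\ref{prop:isprime} shows that $Q(\Zc)$ is $\Sym$-prime.

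\begin{thm}\label{thm:limit}
Let $K$ be computable and algebraically closed, and let $I\subseteq R$ be the $\Pi$-invariant ideal generated by given polynomials $f_1,\ldots,f_k$. One can compute trimmed patterns $\Zc_1,\ldots,\Zc_s$ such that
\[
\rad_\Pi I=\bigcap_jP(\Zc_j)\quad\text{if }\Pi=\Inc,\qquad
\rad_\Pi I=\bigcap_jQ(\Zc_j)\quad\text{if }\Pi=\Sym .
\]
\end{thm}

\begin{proof}
Choose $w$ with all $f_i\in\Pb_w$. Let $G$ consist of the $f_i$ if $\Pi=\Inc$, and of their images under all permutations of $[w]$ if $\Pi=\Sym$. Then $I=\bigcup_n\la G\ra_n$. Apply Algorithm~\ref{alg:main} to $G$, discard the patterns without a nonempty block, and trim the others.

The ideal $J=\bigcap_jP(\Zc_j)$ is the union of the components of $\rad\la G\ra$. By Lemma~\ref{lem:basic}(ii), $J^d\subseteq I\subseteq J$ for some $d$. As each $P(\Zc_j)$ is $\Inc$-prime, this proves the first case. If $I$ is $\Sym$-invariant, then $I\subseteq Q(\Zc_j)\subseteq P(\Zc_j)$. So $\bigcap_jQ(\Zc_j)$ is an intersection of $\Sym$-primes containing $I$, and its $d$-th power lies in $I$. This proves the second case.
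\end{proof}

It remains to express the answer for one row in the parameters of \cite{NS2}. Let $\lambda=(\lambda_1,\ldots,\lambda_r)$ have entries in $\mathbb Z_{>0}\cup\{\infty\}$, at least one of them infinite. Let $e=(e_1,\ldots,e_r)$ consist of positive integers, with $e_i=1$ if $\lambda_i$ is finite. Let $X$ be an irreducible closed subvariety of the space of $r$-tuples of distinct complex numbers. The ideal $\mathfrak P(\lambda,e;X)$ of $\mathbb C[x_1,x_2,\ldots]$ consists of the polynomials that lie in
\[
\big\la(x_j-a_{\pi(j)})^{e_{\pi(j)}}:j\ge1\big\ra
\]
for every $a\in X$ and every map $\pi\colon\mathbb Z_{>0}\to[r]$ with fibers of sizes $\lambda_1,\ldots,\lambda_r$. These ideals are $\Sym$-prime \cite{NS2}.

\begin{cor}\label{cor:NS}
Let $f_1,\ldots,f_k\in\mathbb C[x_1,x_2,\ldots]$ have coefficients in a computable algebraically closed subfield $K$, and assume that they are not all zero. Then one can compute finitely many triples $(\lambda,e,X)$ such that the $\Sym$-radical of the symmetric ideal generated by $f_1,\ldots,f_k$ is the intersection of the ideals $\mathfrak P(\lambda,e;X)$.
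\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:limit} over $K$, and consider one of the resulting patterns $\Zc$. Since $Q(\Zc)\ne0$, the union $Z$ of its blocks is a nonempty proper subscheme of $\mathbb A^1_L$. After a finite extension of $L$, it is defined by $\prod_{i=1}^m(x-a_i)^{e_i}$ with distinct $a_i\in L$. Put $\lambda_i=\infty$ for $i\le m$.

Points of $\Zc$ that lie on $Z$ can be dropped without changing $Q(\Zc)$. Let $a_{m+1},\ldots,a_r$ be the distinct values of the other points. For these, let $\lambda_i$ be the number of occurrences of $a_i$, and put $e_i=1$. Let $X$ be the subvariety over $K$ of the space of distinct $r$-tuples with generic point $(a_1,\ldots,a_r)$. Its equations are found by elimination, and it remains irreducible over $\mathbb C$.

By the Chinese remainder theorem, a polynomial lies in $Q(\Zc)$ exactly when it satisfies the conditions defining $\mathfrak P(\lambda,e;X)$ at the generic point of $X$. Each condition asks that certain Taylor coefficients vanish. These are regular functions of $a$, so they vanish at the generic point exactly when they vanish on $X$. Hence $Q(\Zc)\otimes_K\mathbb C=\mathfrak P(\lambda,e;X_{\mathbb C})$.

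The intersection of the ideals $Q(\Zc)$ contains the given symmetric ideal and has a power inside it. Both properties persist after extending scalars to $\mathbb C$, which proves the claim.
\end{proof}

\end{document}
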